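\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\der}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\GL}{\operatorname{GL}}

\title{The Jacobian group of a Grassmann algebra with even variables: flux, generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bavula found coordinates on the Jacobian group $\Sg$ of the Grassmann algebra $\Lambda_n(K)$, gave generators under restrictions on $n$ and $K$, and showed that the image of the Jacobian map is a hypersurface for even $n$. We extend these results to Grassmann algebras with $m\geq 0$ additional even variables over any commutative ring $K$, and we sharpen them when $m=0$. The image of the Jacobian map is cut out by one explicit equation with values in de Rham cohomology. The lower central series, the derived series and the abelianization of $\Sg$ are computed by means of a flux homomorphism. For $m=0$ we find the least number of $1$-parameter subgroups that generate $\Sg$, for every $K$ and every $n\geq 4$. It jumps by $n$ when $n\geq 6$ is even and $2$ is not a unit. Over a field of characteristic zero we also find a minimal set of defining relations. Each of them says that two cubic derivations commute.

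$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The filtration of the group $\G$ and the Berezinian.
\item The image of the Jacobian map and the coordinates on $\Sg$.
\item Commutators of divergence-free derivations.
\item The flux and the lower central series of $\Sg$.
\item The least number of generators for $\Sg$.
\item Defining relations for $\Sg$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $K\neq 0$ is a commutative ring, $n\geq 4$, $m\geq 0$, and $R$ is an \'etale algebra over $K[y_1,\ldots ,y_m]$, such as a polynomial or a Laurent polynomial algebra. Let
$$A:=\Lambda_n(R)=A_0\oplus\cdots\oplus A_n$$
be the Grassmann algebra over $R$ on $x_1,\ldots ,x_n$, graded by the degree in the $x_i$. Its even part is $A^{ev}$. Put $I:=(x_1,\ldots ,x_n)$ and $\theta:=x_1\cdots x_n$. By the {\em Grassmann case} we mean $m=0$ and $R=K$.

Let $\G$ be the group of parity preserving $K$-automorphisms of $A$ that act trivially on all $I^j/I^{j+1}$, $j\geq 0$. They may move the even variables $y_a$. The {\em Jacobian} $\CJ(\s)$ of $\s\in\G$ is the inverse of the Berezinian of its Jacobian matrix (Section \ref{sec2}). In the Grassmann case it is $\det(\der\s(x_i)/\der x_j)$. The {\em Jacobian group} is
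$$\Sg:=\{\s\in\G\mid \CJ(\s)=1\}.$$

{\bf The starting point}. For the Grassmann case, Bavula \cite[Theorems 6.1, 6.3 and 7.9]{Bav} proved three things. The group $\Sg$ is an affine space of explicit dimension. It has an irredundant set of cubic generators, provided that $n\geq 7$ and that either $n$ is odd or $\frac12\in K$. Finally, the map $\CJ:\G\to 1+I\cap A^{ev}$ is onto for odd $n$, and its image is a hypersurface for even $n$. The equation of the hypersurface, generators in the remaining cases, the lower central series of $\Sg$ and the relations of $\Sg$ are not given there.

{\bf The results for any number of even variables}. Let $H^j$ be the de Rham cohomology of $R$ over $K$. Thus $H^m=R/\sum_a\frac{\der}{\der y_a}R$. For $u\in A$, let $t(u)\in R$ be the coefficient of $\theta$, and let $\int u$ be its class in $H^m$. Let $S_k$ be the module of even derivations of $A$ that have zero divergence and raise degrees by $2k$. Let $\Sg_k$ consist of those $\s\in\Sg$ for which $\s-1$ raises degrees by at least $2k$. Put
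$$\CH:=\begin{cases}H^{m-1}\oplus (H^m/2H^m)^n&\text{for even $n$},\\ 0&\text{for odd $n$}.\end{cases}$$

\begin{itemize}
\item (Theorem \ref{image}) {\em An even element $u\in 1+I$ is a Jacobian iff $\int u^{-1}=0$. Moreover, $\Sg_k/\Sg_{k+1}\simeq S_k$ for all $k\geq 1$.}
\item (Theorem \ref{main}) {\em There is an explicit epimorphism $F:\Sg\to\CH$, the flux, such that}
$$[\Sg_p,\Sg_q]=\Sg_{p+q}\cap\ker F\quad\text{\em for all } p,q\geq 1.$$
{\em This determines the lower central series and the derived series. For $n\geq 5$,}
$$\Sg/[\Sg,\Sg]\simeq S_1\oplus\CH.$$
\end{itemize}

{\bf The results in the Grassmann case}. Here $S_1$ is a free module of rank
$$d:=n\binom n3-\binom n2=\frac{(n+1)n(n-1)(n-3)}{6}.$$

\begin{itemize}
\item (Theorem \ref{gens}) {\em The least number of $1$-parameter subgroups that generate $\Sg$ is $d+n$ if $n\geq 6$ is even and $2$ is not a unit of $K$. In all other cases it is $d$.}
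\item (Theorem \ref{rels}) {\em Over a field of characteristic zero, the Lie algebra of $\Sg$ is generated by the space $S_1$ subject only to the relations $[X,Y]=0$, where $X,Y\in S_1$ commute as derivations.}
\end{itemize}

So the hypothesis $\frac12\in K$ in \cite[Theorem 6.1]{Bav} is necessary for even $n$, while the bound $n\geq 7$ can be removed. For example, if $K=\Z$ and $n=6$, then $\Sg/[\Sg,\Sg]\simeq\Z^{105}\oplus(\Z/2)^6$. We do not determine the relations for other rings $K$ or for $m>0$.

{\bf Related work}. The necessity of the equation $\int u^{-1}=0$ is a form of Berezin's rule for changing variables \cite{Ber}. Its sufficiency is an algebraic version of Moser's theorem \cite{Mos}. For $R=K=\mathbb{C}$, this normal form for volume elements underlies Kac's superalgebras $S(n)$ and $\widetilde S(n)$ \cite{Kac}. What Theorem \ref{image} adds is the generality of $K$ and $R$. Gavarini \cite{Gav} constructed supergroups of Cartan type over rings and factored them by means of root subgroups. The dimension formula in Corollary \ref{coord} is Bavula's.

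The flux is modelled on that of Calabi and Thurston for diffeomorphism groups, see \cite{Ban}. Its infinitesimal version has several precedents: Lichnerowicz's description of the commutators of divergence-free vector fields \cite{Lich}, the derived algebras of the modular Lie algebras of special type \cite{SF}, and the ideal of codimension one in $\mathfrak{svect}(1|n)$, see \cite{BGLLS}. For commuting variables, Ma \cite{Ma} has recently studied the derived algebra of the nonlinear divergence-free polynomial fields. Generators for the automorphisms with constant Jacobian of a truncated polynomial algebra in characteristic zero are found in \cite{DLM}. The closest results to Theorem \ref{rels} are the stable homology theorems of Fuchs and Dotsenko for Lie algebras of derivations, see \cite{Dot}. They require the number of variables to be large compared with the degree, whereas Theorem \ref{rels} covers all degrees for each $n$. To our knowledge, Theorems \ref{main}, \ref{gens} and \ref{rels} are new, apart from the generation statement of \cite{Bav} recalled above.

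\section{The filtration of the group $\G$ and the Berezinian}\label{sec2}

This section sets up the calculus on $A$. The facts are standard in characteristic zero, and we check that no denominators are needed.

{\bf Derivations}. Since $R$ is \'etale over $K[y_1,\ldots,y_m]$, the module $\Omega_{R/K}$ is free on the $dy_a$. So the derivations $\delta_a:=\der/\der y_a$ extend uniquely to commuting derivations of $R$. We let them act on $A$ with $\delta_a(x_i)=0$. Let $\der_i:=\der/\der x_i$ be the left skew derivatives, and put $h_i:=x_i\der_i$. For $\alpha\subseteq\{1,\ldots,n\}$, let $x^\alpha$ be the product of the $x_i$, $i\in\alpha$, in increasing order.

The parity preserving $K$-derivations of $A$ form a graded Lie algebra
$$W=\bigoplus_{k\geq 0}W_k,\qquad W_k=\bigoplus_aA_{2k}\delta_a\oplus\bigoplus_iA_{2k+1}\der_i .$$
The {\em divergence} of $D\in W$ is
$$\dv D:=\sum_a\delta_a(D(y_a))-\sum_i\der_i(D(x_i)).$$
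It maps $W_k$ to $A_{2k}$. Its kernel is denoted by $S=\bigoplus_{k\geq0}S_k$, and $S_+:=\bigoplus_{k\geq 1}S_k$. The Leibniz rule and the equalities $t\der_i=0$ give, for $u\in A^{ev}$,
\begin{equation}\label{leib}
\dv(uD)=u\dv D+D(u),\qquad t(\dv D)=\sum_a\delta_a\bigl(t(D(y_a))\bigr).
\end{equation}
Every element of $W_k$ is a sum of derivations of the two kinds on the left below. Here $|\beta|=2k+1$, $j\notin\beta$, $|\alpha|=2k$, and $f,f_a,g_i\in R$:
\begin{equation}\label{mon}
\dv(fx^\beta\der_j)=0,\qquad
\dv\Bigl(x^\alpha\bigl(\sum_af_a\delta_a+\sum_{i\notin\alpha}g_ih_i\bigr)\Bigr)
=x^\alpha\Bigl(\sum_a\delta_a(f_a)-\sum_{i\notin\alpha}g_i\Bigr).
\end{equation}
We fix the derivation $E:=-h_1$. It satisfies $\dv E=1$.

{\bf Symbols}. For $k\geq 1$, let
$$\G_k:=\{\s\in\G\mid(\s-1)I^j\subseteq I^{j+2k}\text{ for all }j\geq 0\}.$$
Then $\G_1=\G$, $\Sg_k=\Sg\cap\G_k$, and $\G_k=1$ for $2k>n$. (In \cite{Bav} this group is written $\G^{2k+1}$.) The {\em symbol} $s_k(\s)$ of $\s\in\G_k$ is the homogeneous component of degree $2k$ of the operator $\s-1$. Group commutators are $[\s,\tau]=\s\tau\s^{-1}\tau^{-1}$.

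\begin{lemma}\label{symb}
\begin{enumerate}
\item The map $s_k:\G_k\to W_k$ is an epimorphism with kernel $\G_{k+1}$.
\item If $\s\in\G_p$ and $\tau\in\G_q$, then $[\s,\tau]\in\G_{p+q}$ and $s_{p+q}([\s,\tau])=[s_p(\s),s_q(\tau)]$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The lowest terms of $\s(uv)=\s(u)\s(v)$ show that $s_k(\s)$ is a derivation. Additivity and the description of the kernel are immediate.

Let $D\in W_k$. As $I$ is nilpotent and $R$ is \'etale, the assignment $y_a\mapsto y_a+D(y_a)$ extends uniquely to a homomorphism $R\to A^{ev}$ that is the identity modulo $I$. By the uniqueness of such lifts, it is the identity modulo $I^{2k}$. Odd elements of $A$ anticommute and have square zero. Hence $x_i\mapsto x_i+D(x_i)$ extends this map to an endomorphism $\s$ of $A$. The operator $\s-1$ raises degrees by at least $2k$, so $\s$ is invertible. It has symbol $D$.

2. Use $[\s,\tau]-1=\bigl((\s-1)(\tau-1)-(\tau-1)(\s-1)\bigr)\s^{-1}\tau^{-1}$. $\Box$

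{\bf The Berezinian}. For a parity preserving $K$-automorphism $\s$ of $A$, put
$$M(\s)=\begin{pmatrix}M_{00}&M_{01}\\ M_{10}&M_{11}\end{pmatrix}
:=\begin{pmatrix}\delta_a(\s(y_b))&\delta_a(\s(x_j))\\ \der_i(\s(y_b))&\der_i(\s(x_j))\end{pmatrix}.$$
The chain rule reads $M(\s\tau)=M(\s)\,\s(M(\tau))$. Thus $M(\s)$ is invertible, and so are its diagonal blocks. Define
$$B(\s):=\operatorname{Ber}M(\s)=\det(M_{00}-M_{01}M_{11}^{-1}M_{10})\det(M_{11})^{-1},\qquad \CJ(\s):=B(\s)^{-1}.$$

\begin{lemma}\label{ber}
Let $\s,\tau$ be parity preserving automorphisms and $D\in W$. Then
\begin{enumerate}
\item $B(\s\tau)=B(\s)\,\s(B(\tau))$.
\item If $\s\in\G_k$, then $B(\s)\equiv 1+\dv s_k(\s)\bmod I^{2k+2}$.
\item $\dv\bigl(B(\s)\,\s D\s^{-1}\bigr)=B(\s)\,\s(\dv D)$.
\item $S$ is a Lie subalgebra of $W$, and it is stable under conjugation by $\Sg$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The Berezinian is multiplicative in characteristic zero \cite{Ber}. The entries of two generic even matrices, together with the inverses of the determinants of their diagonal blocks, generate a ring without $\Z$-torsion. So multiplicativity holds in that ring, and it specializes to $A$.

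2. The diagonal blocks are congruent to $1$ modulo $I^{2k}$, and the entries of $M_{01}M_{11}^{-1}M_{10}$ lie in $I^{4k}\subseteq I^{2k+2}$. Now expand the determinants.

3. Extend scalars to $K[\varepsilon]/(\varepsilon^2)$. Then $B(1+\varepsilon D)=1+\varepsilon\dv D$. Put $D':=\s D\s^{-1}$ and apply statement 1 to $(1+\varepsilon D')\s=\s(1+\varepsilon D)$. The coefficients of $\varepsilon$ give
$$B(\s)\dv D'+D'(B(\s))=B(\s)\s(\dv D).$$
By (\ref{leib}), this is the claim.

4. By statement 3, conjugation by an automorphism with $B=1$ preserves $S$. Apply this to the elements of $\Sg$ and to $1+\varepsilon X$ for $X\in S$. $\Box$

\section{The image of the Jacobian map and the coordinates on $\Sg$}\label{sec3}

In this section, the equation $B(\s)=u$ is solved one degree at a time. By (\ref{mon}), we have $\dv W_k=A_{2k}$ for $2k<n$, and $\dv W_k=(\sum_a\delta_aR)\theta$ for $2k=n$. Therefore
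\begin{equation}\label{divW}
\dv W=\{u\in A^{ev}\mid \textstyle\int u=0\}.
\end{equation}

\begin{theorem}\label{image}
Let $k\geq 1$. Then
\begin{enumerate}
\item $\CJ(\G_k)=\{u\in 1+I^{2k}\cap A^{ev}\mid\int u^{-1}=0\}$.
\item The map $\CJ:\G\to 1+I\cap A^{ev}$ is onto iff $n$ is odd or $H^m=0$.
\item The symbol induces an isomorphism $\Sg_k/\Sg_{k+1}\simeq S_k$.
\end{enumerate}
\end{theorem}

{\it Proof}. Lemma \ref{ber}.(3) with $D=E$ shows that $B(\s)$ is a divergence. So $\int B(\s)=0$ for all $\s\in\G$. We claim the following.

$(*)$ {\em Let $u\in A^{ev}$ and $\s\in\G$ satisfy $\int u=0$ and $B(\s)\equiv u\bmod I^{2k}$. Then $B(\s\tau)=u$ for some $\tau\in\G_k$.}

Let $v$ be the component of $u-B(\s)$ in $A_{2k}$. Then $\int v=0$: this is trivial if $2k\neq n$, and if $2k=n$ then $v=u-B(\s)$. By (\ref{divW}) and Lemma \ref{symb}, $v=\dv s_k(\tau')$ for some $\tau'\in\G_k$. By Lemma \ref{ber}, $B(\s\tau')\equiv B(\s)+v\equiv u\bmod I^{2k+2}$. Repeating this step proves $(*)$, since $I$ is nilpotent.

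1. One inclusion follows from $\int B(\s)=0$ and Lemma \ref{ber}.(2). For the other, apply $(*)$ to $u^{-1}$ and $\s=1$.

2. For odd $n$ the integral vanishes on $A^{ev}$. For even $n$ it maps $1+R\theta$ onto $H^m$.

3. Lemma \ref{ber}.(2) gives $s_k(\Sg_k)\subseteq S_k$. Given $D\in S_k$, choose $\s\in\G_k$ with symbol $D$. Then $B(\s)\equiv 1\bmod I^{2k+2}$. By $(*)$, $\s\tau\in\Sg$ for some $\tau\in\G_{k+1}$, and $\s\tau$ still has symbol $D$. $\Box$

{\it Example}. In the Grassmann case with $n=4$, the element $1+\sum_{i<j}u_{ij}x_ix_j+w\theta$ is a Jacobian iff $w=2(u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23})$.

{\it Example}. Let $K$ be a field, $R=K[y]$, and $n$ even. In characteristic zero the Jacobian map is onto, unlike in the Grassmann case. In characteristic $p$ there are infinitely many conditions, since $H^1\simeq y^{p-1}K[y^p]$.

{\bf Coordinates in the Grassmann case}. By (\ref{mon}), $S_k$ has a basis $\mathcal{B}_k$ that consists of
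$$x^\beta\der_i\quad(|\beta|=2k+1,\ i\notin\beta)\qquad\text{and}\qquad x^\alpha(h_i-h_j)\quad(|\alpha|=2k,\ i\notin\alpha,\ i<j),$$
where $j$ is the largest index outside $\alpha$. Let $D$ be one of these derivations, and let $x_c$ be a factor of $x^\beta$ or $x^\alpha$. Then $D(A)\subseteq x_cA$ and $D(x_cA)=0$. Hence $\lambda\mapsto 1+\lambda D$ is a $1$-parameter subgroup of $\G_k$. It lies in $\Sg$, because after reordering the variables its Jacobian matrix is triangular with diagonal product $1$.

\begin{corollary}\label{coord}
In the Grassmann case, order $\bigcup_{k\geq1}\mathcal{B}_k$ by increasing $k$. Each element of $\Sg$ is an ordered product $\prod_D(1+\lambda_DD)$ for unique $\lambda_D\in K$. So $\Sg$ is an affine space of dimension $(n-1)2^{n-1}-n^2+1$ for odd $n$, and of dimension $(n-1)2^{n-1}-n^2+2$ for even $n$.
\end{corollary}

{\it Proof}. The factorization follows from Theorem \ref{image}.(3). It holds over every $K$-algebra, so it is an isomorphism of schemes. The dimension is $\sum_{2\leq 2k<n}\bigl(n\binom n{2k+1}-\binom n{2k}\bigr)$. $\Box$

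\section{Commutators of divergence-free derivations}\label{sec4}

In this section, we compute the additive group $[S_p,S_q]$ generated by the brackets. The algebra $R$ is again general.

{\bf Additive generators}. By (\ref{mon}), if $2k<n$ then the group $S_k$ is generated by the following derivations, where $f\in R$, $|\beta|=2k+1$ and $|\alpha|=2k$:
\begin{enumerate}
\item[(a)] $fx^\beta\der_i$, where $i\notin\beta$;
\item[(b)] $fx^\alpha(h_i-h_j)$, where $i,j\notin\alpha$ and $i\neq j$;
\item[(c)] $x^\alpha(f\delta_a+\delta_a(f)h_i)$, where $i\notin\alpha$.
\end{enumerate}
A generator of type (a) is called {\em full} if $\beta\cup\{i\}=\{1,\ldots,n\}$.

If $2k=n$, then $S_k=\theta\mathcal{Z}$, where $\mathcal{Z}:=\{\sum f_a\delta_a\mid f_a\in R,\ \sum\delta_a(f_a)=0\}$. Let $\mathcal{Z}'\subseteq\mathcal{Z}$ be generated by the fields $\delta_a(f)\delta_b-\delta_b(f)\delta_a$. Contraction with $dy_1\wedge\cdots\wedge dy_m$ identifies $\mathcal{Z}$ and $\mathcal{Z}'$ with the closed and the exact $(m-1)$-forms. Thus $H^{m-1}=\mathcal{Z}/\mathcal{Z}'$, which is zero for $m=0$.

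{\bf The map $\phi$}. For $n=2l$, define $\phi=(\phi_0,\phi_1,\ldots,\phi_n):S\to\CH$ by
$$\phi_0(D):=\sum_at(D(y_a))\delta_a\bmod\mathcal{Z}',\qquad
\phi_i(D):=\int x_iD(x_i)\bmod 2H^m\quad(1\leq i\leq n).$$
The first sum lies in $\mathcal{Z}$ by (\ref{leib}). For odd $n$, put $\phi:=0$.

The map $\phi_0$ depends only on the component in $S_l$, and the maps $\phi_i$, $i\geq 1$, depend only on the component in $S_{l-1}$. So $S^\circ:=\ker\phi$ is graded. We write $S_k^\circ$ for its components and $S_+^\circ:=S^\circ\cap S_+$. The map $\phi_i$ sends a full generator $fx^\beta\der_i$ to the class of $f$, and it kills all the other generators. Consequently:
\begin{itemize}
\item $\phi(S_l)=H^{m-1}$ and $\phi(S_{l-1})=(H^m/2H^m)^n$;
\item for $2k<n$, the group $S_k^\circ$ is generated by (a), (b) and (c), with $f\in 2R+\sum_a\delta_aR$ in the full generators;
\item for $2k=n$, $S_k^\circ=\theta\mathcal{Z}'$.
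\end{itemize}

\begin{proposition}\label{brack}
Let $p\geq 0$ and $q\geq 1$. Then
\begin{enumerate}
\item $[S,S]\subseteq S^\circ$.
\item $[S_p,S_q]=S_{p+q}^\circ$. If $p\geq 1$, then also $[S_p^\circ,S_q^\circ]=S_{p+q}^\circ$.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Let $n$ be even and $X,Y\in S$. Put $X_a:=X(y_a)$ and $Y_a:=Y(y_a)$. By (\ref{leib}), $[X,Y](y_a)=\dv(Y_aX-X_aY)$, and so
$$t([X,Y](y_a))=\sum_b\delta_b(c_{ab}),\qquad c_{ab}:=t(Y_aX_b-X_aY_b).$$
The matrix $(c_{ab})$ is alternating, hence $\phi_0([X,Y])=0$.

For even $u$ we have $\int X(u)=\int\dv(uX)=0$, and the same holds for $Y$. Integration by parts gives
$$\int x_i[X,Y](x_i)=-\int X(x_i)Y(x_i)+\int Y(x_i)X(x_i)=2\int Y(x_i)X(x_i),$$
because $X(x_i)$ and $Y(x_i)$ are odd. Hence $\phi_i([X,Y])=0$.

2. Put $k:=p+q$. By statement 1, it is enough to obtain the generators of $S_k^\circ$ from brackets. In each case we split the index set $\beta$ or $\alpha$ as $\gamma\sqcup\gamma'$, so that $x^\gamma x^{\gamma'}$ is the required monomial up to sign. In every bracket below, the first argument is in $S_p$ and the second is in $S_q$. The formulas are checked by evaluating both sides on the variables.

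For type (a), take $|\gamma|=2p+1$. If the generator is not full, choose $j\notin\beta\cup\{i\}$. Then
$$[fx^\gamma\der_j,\ x_jx^{\gamma'}\der_i]=fx^\gamma x^{\gamma'}\der_i.$$
If it is full, choose $j\in\gamma$. Then
$$[fx^\gamma\der_i,\ x^{\gamma'}(h_i-h_j)]=2fx^\gamma x^{\gamma'}\der_i,\qquad
[fx^\gamma\der_i,\ x^{\gamma'}\delta_a]=-\delta_a(f)x^\gamma x^{\gamma'}\der_i.$$
For type (b), take $|\gamma|=2p$. Then
\begin{equation}\label{brb}
[fx^\gamma x_i\der_j,\ x^{\gamma'}x_j\der_i]=fx^\gamma x^{\gamma'}(h_i-h_j).
\end{equation}
For type (c), take $|\gamma|=2p+1$. Then
\begin{equation}\label{brc}
[fx^\gamma\der_i,\ x_ix^{\gamma'}\delta_a]=x^\gamma x^{\gamma'}(f\delta_a+\delta_a(f)h_i).
\end{equation}
If $2k=n$, split $\{1,\ldots,n\}$ with $|\gamma|=2p$, and choose $i\in\gamma'$. Since $\theta h_i=0$,
$$[x^\gamma(f\delta_a+\delta_a(f)h_i),\ x^{\gamma'}\delta_b]=x^\gamma x^{\gamma'}(\delta_a(f)\delta_b-\delta_b(f)\delta_a).$$
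This proves the first equality.

Now let $p\geq 1$. All the arguments are then of type (a), (b) or (c); note that $x^{\gamma'}\delta_a$ is of type (c) with $f=1$. Arguments of type (a) were used only for $2k<n$. They involve at most $2k$ indices, so they are not full. Hence all the arguments lie in $S^\circ$. $\Box$

\section{The flux and the lower central series of $\Sg$}\label{sec5}

In this section, the map $\phi$ is lifted to a homomorphism on $\Sg$. There is no logarithm over a general ring $K$, so we use the action of $\Sg$ on the derivation $E$ instead.

{\bf The flux}. Let $\s\in\Sg$. By Lemma \ref{ber}.(3), $\dv(\s E\s^{-1})=1$. Therefore
$$c(\s):=\s E\s^{-1}-E\in S_+.$$

{\it Definition}. The {\em flux} is the map $F:=\phi\circ c:\Sg\to\CH$. For even $n$, its components are denoted by $F_0,\ldots,F_n$.

\begin{lemma}\label{hom}
The flux is a group homomorphism.
\end{lemma}

{\it Proof}. We may assume that $n=2l$. Since $c(\s\tau)=c(\s)+\s c(\tau)\s^{-1}$, it suffices to prove that $\phi(\s D\s^{-1})=\phi(D)$ for $\s\in\Sg$ and $D\in S_+$. Note that $S_+=S_+^\circ+S_{l-1}+S_l$.

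By Proposition \ref{brack}, $S_+^\circ\subseteq[S,S]\subseteq\ker\phi$. The group $[S,S]$ is stable under conjugation by $\s$. So both sides vanish for $D\in S_+^\circ$.

If $D\in S_{l-1}+S_l$, then $\s D\s^{-1}-D=[s_1(\s),D]$, because $W_k=0$ for $k>l$. This bracket lies in $[S,S]\subseteq\ker\phi$. $\Box$

Put $\Sg^\circ:=\ker F$ and $\Sg_k^\circ:=\Sg^\circ\cap\Sg_k$.

\begin{lemma}\label{top}
\begin{enumerate}
\item Let $n=2l$. Then $F=\phi\circ s_l$ on $\Sg_l$, and $F_i=\phi_i\circ s_{l-1}$ on $\Sg_{l-1}$ for $i\geq 1$. Hence $F(\Sg_l)=H^{m-1}$ and $F(\Sg_{l-1})=\CH$.
\item $s_k(\Sg_k^\circ)=S_k^\circ$ for all $k\geq 1$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $\s\in\Sg_k$ have symbol $D$. Since $c(\s)=[\s-1,E]\s^{-1}$, the derivation $c(\s)$ equals $[h_1,D]$ plus terms of higher degree. The operator $[h_1,\cdot\,]$ is the identity on $S_l$. It multiplies each generator (a), (b), (c) by an integer, and this integer is $\pm1$ for the full ones. This gives the two formulas. The images are then found from Theorem \ref{image}.(3).

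2. For odd $n$ this is Theorem \ref{image}.(3), so let $n=2l$ and $k\leq l$. The inclusion $\subseteq$ is trivial for $k\leq l-2$, and it follows from statement 1 for $k=l-1$ and $k=l$.

Conversely, let $D\in S_k^\circ$, and choose $\s\in\Sg_k$ with symbol $D$. By statement 1, $F(\s)=0$ if $k=l$, and $F(\s)\in H^{m-1}=F(\Sg_l)$ if $k=l-1$. If $k\leq l-2$, then $F(\Sg_{k+1})=\CH$. In each case $F(\s)=F(\tau)$ for some $\tau\in\Sg_{k+1}$. Then $\s\tau^{-1}\in\Sg_k^\circ$ has symbol $D$. $\Box$

Let $C^1\Sg:=\Sg$ and $C^{k+1}\Sg:=[\Sg,C^k\Sg]$. Let $\Sg^{(j)}$ be the $j$th derived subgroup.

\begin{theorem}\label{main}
Let $K$ be a commutative ring, $R$ an \'etale $K[y_1,\ldots,y_m]$-algebra, and $n\geq 4$. Then the flux $F:\Sg\to\CH$ is an epimorphism, and
\begin{enumerate}
\item $[\Sg_p,\Sg_q]=[\Sg_p^\circ,\Sg_q^\circ]=\Sg_{p+q}^\circ$ for all $p,q\geq 1$.
\item $C^k\Sg=\Sg_k^\circ$ for $k\geq 2$, and $\Sg^{(j)}=\Sg_{2^j}^\circ$ for $j\geq 1$.
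\item For $n\geq 5$, the map $(s_1,F)$ induces an isomorphism $\Sg/[\Sg,\Sg]\simeq S_1\oplus\CH$. For $n=4$, the map $(s_1,F_0)$ induces an isomorphism $\Sg/[\Sg,\Sg]\simeq S_1\oplus H^{m-1}$.
\end{enumerate}
\end{theorem}

{\it Proof}. The flux is an epimorphism by Lemmas \ref{hom} and \ref{top}.(1).

1. Put $N:=[\Sg_p^\circ,\Sg_q^\circ]$. By Lemmas \ref{symb}.(2) and \ref{hom}, $N\subseteq[\Sg_p,\Sg_q]\subseteq\Sg_{p+q}^\circ$. For each $k\geq p+q$, the group $N$ contains $[\Sg_p^\circ,\Sg_{k-p}^\circ]$. By Lemma \ref{top}.(2) and Proposition \ref{brack}.(2), the symbol $s_k$ maps this subgroup onto $[S_p^\circ,S_{k-p}^\circ]=S_k^\circ$. Hence $\Sg_k^\circ\subseteq N\Sg_{k+1}^\circ$. Downward induction on $k$ gives $\Sg_{p+q}^\circ\subseteq N$.

2. This follows from statement 1 by induction. For the lower central series, note that $[\Sg,\Sg_k^\circ]$ lies between $[\Sg_1^\circ,\Sg_k^\circ]$ and $[\Sg_1,\Sg_k]$.

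3. The kernel of $(s_1,F)$ is $\Sg_2^\circ=[\Sg,\Sg]$. For $n\geq5$ the map is onto, since $s_1(\Sg)=S_1$ and $F(\Sg_2)=\CH$. For $n=4$, Lemma \ref{top}.(1) shows that $F_1,\ldots,F_4$ factor through $s_1$ and that $F_0(\Sg_2)=H^{m-1}$. $\Box$

\begin{corollary}
In the Grassmann case, $\Sg$ has nilpotency class $e:=\lfloor n/2\rfloor-1$ and derived length $\lfloor\log_2e\rfloor+1$.
\end{corollary}

{\it Proof}. For $k>e$ we have $S_k=0$. For $1\leq k\leq e$, the group $S_k^\circ$ contains a nonzero element of type (b). $\Box$

{\it Example}. Let $K$ be a field of characteristic zero, $R=K[y_1^{\pm1},\ldots,y_m^{\pm1}]$, and $n$ even. Then $\Sg/[\Sg,\Sg]\simeq S_1\oplus K^m$.

\section{The least number of generators for $\Sg$}\label{sec6}

In this section, Theorem \ref{main} is combined with a standard fact: a subset of a nilpotent group generates the group iff it generates the abelianization.

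{\bf The Grassmann case}. A {\em $1$-parameter subgroup} is the group of $K$-points of a subgroup scheme of $\Sg$ isomorphic to the additive group. The $d$ subgroups $\{1+\lambda D\}_{\lambda\in K}$, $D\in\mathcal{B}_1$, are called {\em cubic}. For even $n$ we have $\CH=(K/2K)^n$. In that case, for an odd element $u=\sum u_\beta x^\beta$, put
$$Q(u):=\sum_{\beta\ni 1}u_\beta u_{\beta^c},$$
where $\beta^c$ is the complement of $\beta$ in $\{1,\ldots,n\}$.

\begin{theorem}\label{gens}
Consider the Grassmann case over a commutative ring $K\neq 0$, with $n\geq 4$.
\begin{enumerate}
\item If $n$ is odd or $n=4$, then the cubic subgroups generate $\Sg$.
\item If $n\geq 6$ is even, then the cubic subgroups generate the normal subgroup
$$\Sg^\circ=\{\s\in\Sg\mid Q(\s(x_i))\in 2K\text{ for }i=1,\ldots,n\},$$
and $\Sg/\Sg^\circ\simeq(K/2K)^n$. Together with the $n$ subgroups $\{1+\lambda x^{\{i\}^c}\der_i\}_{\lambda\in K}$, they generate $\Sg$.
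\item The least number of $1$-parameter subgroups that generate $\Sg$ is $d+n$ if $n\geq6$ is even and $2$ is not a unit. Otherwise it is $d$.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $G$ be the group generated by the cubic subgroups. Then $s_1(G)=S_1$.

1. In these cases $s_1$ is the abelianization map, by Theorem \ref{main}.(3).

2. By (\ref{divW}), $A^{ev}=\dv W\oplus K\theta$. The group $\Sg$ preserves the first summand, by Lemma \ref{ber}.(3), and it fixes $\theta$. So $t$ is $\Sg$-invariant on $A^{ev}$. Let $\s\in\Sg$ and $u:=\s(x_i)$. Since $x_iE(x_i)=0$, we have modulo $2K$
$$F_i(\s)\equiv F_i(\s^{-1})\equiv t\bigl(x_i\,\s^{-1}(E(u))\bigr)=t\bigl(\s^{-1}(uE(u))\bigr)=t(uE(u))\equiv Q(u).$$
This gives the description of $\Sg^\circ$.

An element of a cubic subgroup adds at most one cubic monomial to each $x_i$. As $n\neq 4$, it has $Q(\s(x_i))=0$. So $G\subseteq\Sg^\circ$, and then $G\Sg_2^\circ=\Sg^\circ$. By Theorem \ref{main}.(1), $\Sg_2^\circ=[\Sg^\circ,\Sg^\circ]$. Hence $G=\Sg^\circ$. Finally, the flux of $1+\lambda x^{\{i\}^c}\der_i$ is $\lambda$ times the $i$th basis vector of $(K/2K)^n$.

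3. Let $d'$ be the number in the statement. By statements 1 and 2, $d'$ subgroups suffice. Choose a maximal ideal of $K$, containing $2$ if $d'=d+n$, and let $\kappa$ be its residue field. The reduction of $s_1$, or of $(s_1,F)$ if $d'=d+n$, is an epimorphism $\Sg\to\kappa^{d'}$. It is given by polynomials in the coefficients of $\s$.

If $N$ one-parameter subgroups generate $\Sg$, then adding their images gives a surjective polynomial map $\kappa^N\to\kappa^{d'}$. This forces $N\geq d'$. For finite $\kappa$, count points. For infinite $\kappa$ and $N<d'$, the image would lie in a hypersurface. $\Box$

{\bf Polynomial superalgebras}. Let $R=K[y_1,\ldots,y_m]$. An automorphism of $A$ is {\em elementary} if it changes only one of the variables $y_a$, $x_i$, and adds to it a polynomial of the same parity in the other variables. Such an automorphism has $B=1$.

\begin{corollary}
If $K\supseteq\mathbb{Q}$ and $R=K[y_1,\ldots,y_m]$, then every element of $\Sg$ is a product of elementary automorphisms of $A$.
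\end{corollary}

{\it Proof}. Let $T\subseteq\Sg$ be the subgroup of such products. The group $s_1(T)$ contains the generators of type (a) and the derivations $x_jx_c\delta_a$. Let $X=fx_i\der_j$ with $i\neq j$ and $f\in R$. The automorphism $1+X$ is elementary and preserves degrees, so $s_1(T)$ is stable under $\exp(\operatorname{ad}X)-1$.

For $i,j\notin\alpha$, this operator sends $x^\alpha x_j\der_i$ to $fx^\alpha(h_i-h_j)-f^2x^\alpha x_i\der_j$; compare (\ref{brb}). For $c\neq i,j$, it sends $x_jx_c\delta_a$ to $x_ix_c(f\delta_a+\delta_a(f)h_j)$; compare (\ref{brc}). Hence $s_1(T)=S_1$.

By the Poincar\'e Lemma, $\CH=0$ unless $m=1$ and $n$ is even. In that case $\CH=K$, and the elementary automorphism $y_1\mapsto y_1+\lambda\theta$ lies in $\Sg_2$ and has flux $\lambda$. So $T$ maps onto the abelianization of $\Sg$. $\Box$

\section{Defining relations for $\Sg$}\label{sec7}

In this section, $K$ is a field of characteristic zero and we are in the Grassmann case. Since $B(1+\varepsilon D)=1+\varepsilon\dv D$, the Lie algebra of the unipotent group $\Sg$ is $S_+$.

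{\bf Weights}. The group $\GL_n(K)$ acts on each $S_k$ by conjugation, and its Lie algebra $W_0$ acts by brackets. Weights are vectors $\nu\in\Z^n$, and $\nu(\sum c_ih_i):=\sum c_i\nu_i$. Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. The derivation $x^\beta\der_j$ has weight $\sum_{i\in\beta}e_i-e_j$. Hence a weight of $W$ has all its entries in $\{-1,0,1\}$, and at most one of them is negative.

Let $V(\mu)$ be the simple module of highest weight $\mu$, and let $\gn$ be the span of the $x_j\der_i$ with $i<j$. We use two standard facts \cite{FH}. First, a finite-dimensional rational module $N$ is semisimple, and the multiplicity of $V(\mu)$ in it is $\dim(N/\gn N)_\mu$. Second, for $r=2q+1<n$, Pieri's rule gives
$$W_q=A_r\otimes A_1^*\simeq V(e_1+\cdots+e_r-e_n)\oplus A_{r-1}.$$
So $S_q$ is simple, with highest vector $x_1\cdots x_r\der_n$. For $r\geq n$ we have $S_q=0$.

\begin{theorem}\label{rels}
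Let $K$ be a field of characteristic zero and $n\geq 4$. Let $L$ be the quotient of the free Lie algebra on the vector space $S_1$ by the relations $[X,Y]=0$, for all $X,Y\in S_1$ that commute as derivations. Then the natural map $L\to S_+$ is an isomorphism.
\end{theorem}

{\it Proof}. The map is graded and $\GL_n$-equivariant, and it is onto by Proposition \ref{brack}. Assume that it is bijective in degrees $\leq q$, where $q\geq 1$, and identify $L_k=S_k$ for $k\leq q$. Write $\{\cdot,\cdot\}$ for a bracket of $L$ with values in $L_{q+1}$. Square brackets will mean commutators of derivations.

The module $L_{q+1}$ is a quotient of $M:=S_1\otimes S_q$. So we may assume that $S_q\neq0$, that is, $r:=2q+1<n$. Put
$$\beta:=\{1,\ldots,r\},\qquad Y:=x^\beta\der_n,\qquad\omega:=e_1+\cdots+e_r-e_n.$$
The vector $Y$ generates $S_q$ under $\gn$, so $M=S_1\otimes Y+\gn M$. Fix a dominant weight $\mu$ and put $\nu:=\mu-\omega$. The multiplicity of $V(\mu)$ in $L_{q+1}$ is then at most the dimension of the space of all $\{X,Y\}$ with $X\in S_1$ of weight $\nu$.

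We assume that $\nu$ is a weight of $S_1$. Its weight space is spanned by elements $X$ of the form $x^\gamma\der_j$ with $j\notin\gamma$, or $x^\alpha(h_i-h_j)$ with $i,j\notin\alpha$. Each of these involves exactly four indices.

{\it A vanishing criterion for $q\geq 2$}. The Jacobi identity and the induction hypothesis give the following.

$(\dagger)$ {\em If $X\in S_1$ commutes with $Y'\in S_1$ and with $Y''\in S_{q-1}$, then $\{X,[Y',Y'']\}=0$.}

To apply it to $Y$, choose $\eta\subset\beta$ with $|\eta|=2$, and choose $h=\sum_{i\notin\eta}c_ih_i$ with $\sum c_i=0$. Put
$$Y':=x^\eta h,\qquad Y'':=x^{\beta\setminus\eta}\der_n.$$
Then $[Y',Y'']=\pm\omega(h)Y$. So $\{X,Y\}=0$ whenever $\omega(h)\neq 0$ and $X$ commutes with $Y'$ and $Y''$. Note also that
\begin{equation}\label{XY1}
[X,Y']=-\nu(h)x^\eta X\quad\text{if }X(x^\eta)=0.
\end{equation}

The entries of $\mu$ are at most $2$ and sum to $r+1$. Its negative entries sum to $-2$, $-1$ or $0$. This leaves four cases. In the first two we show that $\{X,Y\}=0$. There $\mu$ is not a weight of $W$, so $[X,Y]=0$, and for $q=1$ the claim is a defining relation. In those two cases we may therefore assume that $r\geq 5$.

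{\it Case 1: $\mu_1=2$.} Then $\nu_1=1$. Suppose first that $\nu_2=1$ or $\nu_n=-1$. Take $\eta=\{1,3\}$ and $h=h_2-h_n$, so that $\omega(h)=2$. The weights of $[X,Y']$ and $[X,Y'']$ each have an entry $\pm2$. Hence both brackets vanish.

Otherwise $\nu_n\in\{0,1\}$, and $\nu_i\leq 0$ for $2\leq i\leq r$ because $\mu$ is dominant. Since $\nu$ has at least two positive entries, at most three indices of $X$ lie in $\beta$. Choose $\eta\subset\beta$ disjoint from them. Then $1\in\beta\setminus\eta$, so $[X,Y'']=0$ by its weight.

There is $u\in\beta\setminus\eta$ with $\nu_u=\nu_n$. If $\nu_n=1$, take $u=1$. If $\nu_n=0$, note that $\beta\setminus\eta$ has at least two elements other than $1$, and that $\nu$ has at most one negative entry. For $h=h_u-h_n$ we have $\omega(h)=2$, and $[X,Y']=0$ by (\ref{XY1}).

{\it Case 2: $\mu_1\leq 1$, and the negative entries of $\mu$ sum to $-2$.} Then $X=x^\gamma\der_j$, where $j\notin\beta$ and $\gamma$ is disjoint from $\beta\cup\{n\}$. Take $\eta=\{1,2\}$. Clearly $[X,Y'']=0$. If $j\neq n$, take $h=h_3-h_n$. If $j=n$, take $h=2h_3-h_i-h_n$ with $i\in\gamma$. In both cases $\nu(h)=0$, so $[X,Y']=0$. The value $\omega(h)$ is $2$ or $3$ respectively.

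{\it Case 3: $\mu=e_1+\cdots+e_{r+2}-e_n$, with $n\geq r+3$.} We show that the multiplicity is at most one. An arbitrary vector of weight $\nu$ is $X=x_{r+1}x_{r+2}\,g$, where $g=\sum_{i\neq r+1,r+2}b_ih_i$ and $\sum b_i=0$. It suffices to prove that $\{X,Y\}=0$ when $\omega(g)=0$. We have $[X,Y]=\omega(g)x_{r+1}x_{r+2}Y=0$, which settles $q=1$.

Let $q\geq 2$. The space of such $g$ is spanned by the $h_i-h_1$, $i\in\beta$, and by its elements with $b_2=\cdots=b_r=0$. So we may assume that $g$ involves at most two indices from $\beta$. Choose $\eta$ disjoint from them, and take $h=h_u-h_n$ with $u\in\beta\setminus\eta$. Then $\omega(h)=2$, and $[X,Y']=0$ by (\ref{XY1}). Also $[X,Y'']=\omega(g)x_{r+1}x_{r+2}Y''=0$.

{\it Case 4: $\mu=e_1+\cdots+e_{r+1}$.} We show that $V(\mu)=A_{r+1}$ does not occur in $L_{q+1}$. Here $\nu=e_{r+1}+e_n$, so $n\geq r+2$. The weight space is spanned by the elements $x_{r+1}x_n(h_j-h_i)$ with $i,j\in\beta\cup\beta'$, where $\beta':=\{r+2,\ldots,n-1\}$.

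Let $i<j$ both lie in $\beta$ or both lie in $\beta'$. Then $x_j\der_i\in\gn$ kills $Y$, and it sends $x_{r+1}x_nx_i\der_j$ to $x_{r+1}x_n(h_j-h_i)$. Hence $x_{r+1}x_n(h_j-h_i)\otimes Y\in\gn M$. So the multiplicity of $V(\mu)$ in $M$ is zero if $n=r+2$, and it is at most one if $n\geq r+3$.

Let $n\geq r+3$. The trace of the product of Jacobian matrices defines an equivariant map
$$\psi:M\to A_{r+1},\qquad\psi(X\otimes Z):=\sum_{i,j}\der_j(X(x_i))\,\der_i(Z(x_j)).$$
Put $g:=h_{n-1}-h_n$, $X_0:=x_1x_2\,g$ and $Z_0:=x_3\cdots x_{r+1}\,g$. Then
$$\psi(X_0\otimes Z_0)=2x_1\cdots x_{r+1}\neq 0.$$
On the other hand, $\{X_0,Z_0\}=0$. For $q=1$ this is a defining relation. For $q\geq 2$ it follows from $(\dagger)$, because
$$Z_0=[x_5\cdots x_{r+1}(h_3-h_n),\ x_3x_4\,g]$$
and $X_0$ commutes with both arguments. If $A_{r+1}$ were a quotient of $L_{q+1}$, then the composite $M\to L_{q+1}\to A_{r+1}$ would be a nonzero multiple of $\psi$ that kills $X_0\otimes Z_0$. This is impossible.

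{\it End of the proof}. Only Case 3 contributes. If $n<r+3$, then $L_{q+1}=0=S_{q+1}$. If $n\geq r+3$, then $L_{q+1}$ has length at most one and maps onto $S_{q+1}\neq0$. So $L_{q+1}\simeq S_{q+1}$, and the induction is complete. $\Box$

\begin{corollary}
Let $K$ be a field of characteristic zero and $n\geq 4$.
\begin{enumerate}
\item Let $U$ be a unipotent algebraic group over $K$. A linear map $S_1\to\operatorname{Lie}U$ is induced by a homomorphism $\Sg\to U$ of algebraic groups iff it sends commuting pairs to commuting pairs. The homomorphism is then unique.
\item $H_2(S_+,K)\simeq\ker(\bigwedge^2S_1\to S_2)$. The least number of relations in a presentation of $\operatorname{Lie}\Sg$ is $\binom d2$ for $n=4$, and it is
$$\binom d2-n\binom n5+\binom n4\quad\text{for } n\geq 5.$$
\end{enumerate}
\end{corollary}

{\it Proof}. 1. In characteristic zero, the functor $\operatorname{Lie}$ is an equivalence between unipotent algebraic groups and finite-dimensional nilpotent Lie algebras \cite[IV, \S 2]{DG}. Now apply Theorem \ref{rels}.

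2. By Theorem \ref{rels}, the ideal of relations is generated by its component of degree two, which is the stated kernel. Hopf's formula identifies this kernel with $H_2$. It also shows that every presentation has at least $\dim H_2$ relations. $\Box$

{\it Example}. For $n=6$, the group $\Sg$ has dimension $126$. A minimal presentation of its Lie algebra has $105$ generators and $5439$ relations.

\begin{thebibliography}{99}

\bibitem{Ban} A. Banyaga, {\em The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem{Bav} V. V. Bavula, The Jacobian map, the Jacobian group and the group of automorphisms of the Grassmann algebra, arXiv:math/0703352.

\bibitem{Ber} F. A. Berezin, {\em Introduction to superanalysis}, Reidel, 1987.

\bibitem{BGLLS} S. Bouarroudj, P. Grozman, A. Lebedev, D. Leites and I. Shchepochkina, Simple vectorial Lie algebras in characteristic 2 and their superizations, {\em SIGMA} {\bf 16} (2020), 089.

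\bibitem{DG} M. Demazure and P. Gabriel, {\em Groupes alg\'ebriques}, Masson, 1970.

\bibitem{DLM} R. D\'{\i}az, G. Lucchini Arteche and G. Manzano-Flores, The structure of automorphism groups of zero-dimensional monomial algebras, arXiv:2609.13741.

\bibitem{Dot} V. Dotsenko, Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads, arXiv:2311.18594.

\bibitem{FH} W. Fulton and J. Harris, {\em Representation theory. A first course}, Springer, 1991.

\bibitem{Gav} F. Gavarini, Algebraic supergroups of Cartan type, {\em Forum Math.} {\bf 26} (2014), 1473--1564.

\bibitem{Kac} V. G. Kac, Lie superalgebras, {\em Adv. Math.} {\bf 26} (1977), 8--96.

\bibitem{Lich} A. Lichnerowicz, Alg\`ebre de Lie des automorphismes infinit\'esimaux d'une structure unimodulaire, {\em Ann. Inst. Fourier} {\bf 24} (1974), 219--266.

\bibitem{Ma} C. Ma, The derived algebra of nonlinear polynomial divergence-free vector fields, arXiv:2610.01838.

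\bibitem{Mos} J. Moser, On the volume elements on a manifold, {\em Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

\bibitem{SF} H. Strade and R. Farnsteiner, {\em Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\end{thebibliography}

\end{document}
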